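\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lf}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bottom}}

\begin{document}

\title{Planar Graphs of Boxicity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every planar graph is an intersection graph of axis-parallel boxes in three dimensions, and the planar graphs that are contact graphs of rectangles can be recognized in linear time. We study the case in between, where rectangles may overlap. We show that it is NP-complete to decide whether a planar graph is an intersection graph of rectangles, so computing the boxicity of a planar graph is NP-hard. The problem is W[1]-hard when parameterized by treewidth. It remains NP-complete for 3-connected planar graphs of bounded degree, whereas for 4-connected planar graphs it is decided by counting edges.

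We derive the last result from the obstruction to contact representations, the \emph{filled triangle}. For hardness, we give a small planar configuration of filled triangles that overlapping rectangles can realize only if two prescribed rectangles cross.
\end{abstract}

\section{Introduction}

Given a collection of sets, its \emph{intersection graph} has a vertex for each set and an edge for each pair of sets with a common point. The \emph{boxicity} of a graph, introduced by Roberts~\cite{Rob}, is the least $d$ such that the graph is an intersection graph of axis-parallel boxes in $\mathbb{R}^d$. Graphs of boxicity at most one are the interval graphs, which can be recognized in linear time~\cite{BL}. Thomassen~\cite{Tho} proved in 1986 that planar graphs have boxicity at most three. Computing the boxicity of a planar graph therefore comes down to one question: is it an intersection graph of rectangles?

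Kratochv\'{\i}l~\cite{Kra} showed in 1994 that this question is NP-complete for general graphs. To our knowledge, its complexity for planar graphs had not been determined. We prove that it is NP-complete.

If the rectangles must have disjoint interiors, the question is easy. Call a triangle of a plane graph \emph{filled} if some vertex lies inside it. Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian~\cite{BGPV}, building on Thomassen's work, showed that a graph is a contact graph of rectangles exactly when it has a plane embedding with no filled triangle. They used this to recognize such graphs in linear time.

Their characterization implies that every planar graph of boxicity three has unavoidable filled triangles. The simplest way to make one unavoidable is to put three triangles on a common edge. We show that when each of the three is suitably surrounded, the obstruction can be overcome in only one way. The two rectangles of the common edge must cross, like a plus sign. Two such crossings yield a planar gadget that behaves as a straight rod, and rods let us simulate orthogonal drawings without bends.

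\subsection{Relationship to Prior Work}

Several classes of planar graphs are known to have boxicity at most two. They include outerplanar graphs~\cite{Sch}, bipartite planar graphs~\cite{HNZ}, and all planar graphs with an embedding free of filled triangles~\cite{BGPV,Tho}. In particular, no triangle-free construction can prove hardness for planar graphs.

In the other direction, the octahedron has boxicity three~\cite{Rob}. So does a series-parallel graph constructed by Bohra, Chandran, and Raju~\cite{BCR}. They examine many common neighbors of an edge and distinguish crossing from non-crossing pairs of rectangles. Their argument is the closest precedent for our crossing lemma.

The lower bounds and the hardness proof of Buchsbaum et al.~\cite{BGPV} rest on \emph{ladders}, in which two non-adjacent rectangles with several common neighbors must face each other across a gap. We use the two-rung case, an induced 4-cycle. Its rigidity survives when overlaps are allowed, a standard fact about boxicity (see, e.g., \cite{CR}).

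Our reductions start from the hardness of rectilinear planarity, due to Garg and Tamassia~\cite{GT}, and from refinements by Didimo, Liotta, and Patrignani~\cite{DLP} and by Jansen et al.~\cite{JKK}. Boxicity has also been studied under structural parameters such as vertex cover number~\cite{ACS}, pathwidth~\cite{BCJS}, and, recently, treedepth~\cite{DGG}.

\subsection{Our Results}

We determine the complexity of boxicity on planar graphs and show how it depends on connectivity.

\begin{itemize}
\item Deciding whether a planar graph has boxicity at most two is NP-complete, even for $K_4$-free graphs of maximum degree 11 (Theorem~\ref{thm:main}).
\item The problem is W[1]-hard when parameterized by the treewidth $k$. Under the Exponential Time Hypothesis it cannot be solved in time $n^{o(k)}$ (Corollary~\ref{cor:tw}).
\item The problem remains NP-complete for 3-connected planar graphs of bounded degree, although these have a unique embedding (Theorem~\ref{thm:three}).
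\item Connectivity three is best possible. A 4-connected planar graph has boxicity at most two if and only if it is not a triangulation (Theorem~\ref{thm:four}). This is a short consequence of the filled-triangle characterization.
\end{itemize}

\paragraph{Paper Outline.}
Section~\ref{sec:defn} gives definitions and the known results that we use. Section~\ref{sec:force} constructs the gadgets. Section~\ref{sec:general} proves hardness for general planar graphs, and Section~\ref{sec:conn} treats graphs of higher connectivity. We conclude in Section~\ref{sec:conc}.

\section{Definitions}
\label{sec:defn}

Graphs are finite and simple. A \emph{rectangle} is a product of two compact intervals; segments are allowed. A \emph{representation} of a graph assigns a rectangle to each vertex so that two rectangles meet if and only if their vertices are adjacent. We use the same name for a vertex and its rectangle, and write
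\[
X(r)=[\lf(r),\rt(r)],\qquad Y(r)=[\bt(r),\tp(r)]
\]
for the projections of $r$.

We say that $s$ is \emph{right of} $r$ if $\rt(r)<\lf(s)$, and define \emph{left of}, \emph{above}, and \emph{below} likewise. Two rectangles are \emph{$x$-separated} if one is right of the other and \emph{$y$-separated} if one is above the other. They are disjoint exactly when they are separated in some coordinate. They \emph{cross} if, for one way of naming them $r$ and $s$, we have $X(s)\subset X(r)$ and $Y(r)\subset Y(s)$.

A representation is \emph{generic} if no rectangle is degenerate and no two sides lie on a common line. Enlarging the rectangles by suitable small amounts makes any representation generic. Representations are preserved by exchanging the axes and by applying a monotone homeomorphism to either coordinate. In particular, a representable $n$-vertex graph has a representation with coordinates in $\{1,\dots,2n\}$, so our problem is in NP.

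The next two lemmas are well known; the second goes back to Guibas and Yao~\cite{GY}. Appendix~\ref{app} contains proofs.

\begin{lemma}
\label{lem:c4}
Let $(r,s,p,q)$ be an induced 4-cycle. In any representation, one of the pairs $\{r,p\}$ and $\{s,q\}$ is $x$-separated and the other is $y$-separated.
\end{lemma}

\begin{lemma}
\label{lem:stack}
Consider finitely many pairwise disjoint curves, each the graph of a continuous function on a compact interval, possibly a single point. The curves can be given distinct heights so that, whenever one passes below another on some vertical line, it has the smaller height.
\end{lemma}

A \emph{rectilinear drawing} of a graph is a planar drawing in which each edge is one horizontal or vertical segment.

\begin{theorem}[\cite{GT,JKK}]
\label{thm:gt}
Deciding whether a planar graph of maximum degree four has a rectilinear drawing is NP-complete. The problem is W[1]-hard when parameterized by the treewidth $k$, and under the Exponential Time Hypothesis it cannot be solved in time $n^{o(k)}$.
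\end{theorem}

Consider a plane straight-line drawing of a connected graph with at least one edge. Summing over the angles $\alpha$ of a face gives
\begin{equation}
\label{eq:face}
\sum_\alpha(\pi-\alpha)=
\begin{cases}
2\pi & \text{for an inner face,}\\
-2\pi & \text{for the outer face.}
\end{cases}
\end{equation}
Tamassia proved a converse for multiples of a right angle.

\begin{theorem}[\cite{Tam}]
\label{thm:tam}
Let each angle of a connected plane graph be assigned a positive multiple of $\pi/2$. Suppose that the values around each vertex sum to $2\pi$ and that every face satisfies~\eqref{eq:face}. Then the graph has a rectilinear drawing with this embedding and these angles.
\end{theorem}

\section{Forcing Crossings and Corners}
\label{sec:force}

\subsection{Wheels}

A \emph{wheel on the edge $rs$} consists of three further vertices $p,q,z$ such that $(r,s,p,q)$ is an induced 4-cycle and $z$ is adjacent to all of $r,s,p,q$. We call $z$ the \emph{hub}. Three wheels with distinct hubs put three triangles on $rs$, and in every plane embedding one of these triangles is filled.

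\begin{lemma}
\label{lem:cross}
Suppose that there are three wheels on $rs$ whose hubs are distinct and pairwise non-adjacent. Then $r$ and $s$ cross in every generic representation.
\end{lemma}
\begin{proof}
Each side of the rectangle $r\cap s$ is part of a side of exactly one of $r$ and $s$, which we call its \emph{owner}. A corner of $r\cap s$ is a \emph{notch} if the two sides meeting there have different owners.

We claim that the hub $z$ of any wheel $p,q,z$ on $rs$ contains a notch. By Lemma~\ref{lem:c4} and symmetry, assume that $p$ is right of $r$ and $q$ is above $s$. Both $s$ and $z$ meet $r$ and $p$, so $X(s)$ and $X(z)$ contain $[\rt(r),\lf(p)]$. Both $r$ and $z$ meet $s$ and $q$, so $Y(r)$ and $Y(z)$ contain $[\tp(s),\bt(q)]$. Hence $r$ owns the right side of $r\cap s$, and $s$ owns the top side. The point $(\rt(r),\tp(s))$ is thus a notch, and it lies in $z$.

The three hubs are disjoint, so there are at least three notches. The owner changes an even number of times around $r\cap s$, so all four corners are notches. One rectangle therefore owns the left and right sides, and the other owns the top and bottom sides. That is, they cross.
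\end{proof}

\subsection{Rods}

\begin{definition}[Rod]
A \emph{rod} with \emph{ends} $u$ and $v$ is the 24-vertex graph formed from the following parts.
\begin{enumerate}
\item The cycle $(u,a,c,v,d,b)$ with chords $ab$, $bc$, and $cd$.
\item For $i=1,2,3$, new vertices $p_i,q_i,z_i$, the path $(c,p_i,q_i,a)$, and edges from $z_i$ to $a,c,p_i,q_i$.
\item The edges $q_1b$, $p_2z_1$, and $q_3z_2$.
\item New vertices $p_i',q_i',z_i'$ for $i=1,2,3$, with the edges obtained from parts 2 and 3 by adding primes to these names and exchanging $a\leftrightarrow d$ and $b\leftrightarrow c$.
\end{enumerate}
The \emph{terminals} at $u$ are its neighbors $a$ and $b$. Those at $v$ are $c$ and $d$.
\end{definition}

Thus each of $ac$ and $bd$ carries three wheels with pairwise non-adjacent hubs. The edges of part 3 serve only to raise the connectivity in Section~\ref{sec:conn}.

A rod has a plane embedding with outer cycle $(u,a,c,v,d,b)$. Inside the triangle $abc$, starting next to $b$, draw the nested paths $(a,q_i,p_i,c)$ and $(a,z_i,c)$, in this order, for $i=1,2,3$. Each remaining unprimed edge joins two consecutive paths in this list, or joins $b$ to the first, and these edges can be added without crossings. Treat the triangle $bcd$ symmetrically. Inspection of the neighborhoods shows that a rod contains no $K_4$. Its largest degree is 11, attained by $b$ and $c$.

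\begin{lemma}
\label{lem:rod}
In any generic representation of a rod, the following hold after possibly exchanging and reflecting the axes.
\begin{enumerate}
\item Rectangle $b$ contains the upper right corner of $u$.
\item Rectangle $c$ contains the lower left corner of $v$.
\item Every point of $b\cap c$ is right of $u$ and left of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cross}, $a$ crosses $c$ and $b$ crosses $d$. Exchange the axes if necessary so that
\[
X(c)\subset X(a),\qquad Y(a)\subset Y(c).
\]
Since $d$ meets $c$, the interval $X(d)$ meets $X(a)$. As $a$ and $d$ are disjoint, they are $y$-separated. But $b$ meets $a$, so $Y(b)\not\subset Y(d)$. The second crossing must therefore satisfy
\[
X(b)\subset X(d),\qquad Y(d)\subset Y(b).
\]

We now locate four disjoint pairs.
\begin{itemize}
\item $Y(u)$ meets $Y(a)\subset Y(c)$, so $u$ and $c$ are $x$-separated.
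\item $X(u)$ meets $X(b)\subset X(d)$, so $u$ and $d$ are $y$-separated.
\item $Y(v)$ meets $Y(d)\subset Y(b)$, so $v$ and $b$ are $x$-separated.
\item $X(v)$ meets $X(c)\subset X(a)$, so $v$ and $a$ are $y$-separated.
\end{itemize}
Reflect the axes so that $c$ is right of $u$ and $d$ is above $u$. If $b$ were right of $v$, we would have
\[
\rt(v)<\lf(b)\le\rt(u)<\lf(c)\le\rt(v).
\]
If $a$ were above $v$, we would have
\[
\tp(v)<\bt(a)\le\tp(u)<\bt(d)\le\tp(v).
\]
Hence $b$ is left of $v$ and $a$ is below $v$.

Since $b$ meets $u$, $c$, and $d$, it contains $(\rt(u),\tp(u))$. Since $c$ meets $v$, $b$, and $a$, it contains $(\lf(v),\bt(v))$. The third assertion holds because $c$ is right of $u$ and $b$ is left of $v$.
\end{proof}

Conversely, a rod has the following representation in the square $[-10,10]^2$, which we call the \emph{model}.
\[
\begin{array}{lll}
u=[-10,-4]\times[-10,-1] & a=[-6,10]\times[-6,-4] & c=[-1,6]\times[-10,5]\\[4pt]
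z_1=[-3,-1]\times[-9,-6] & p_1=[-3,-1]\times\{-9\} & q_1=\{-3\}\times[-9,-5]\\
z_2=[6,9]\times[-8,-6] & p_2=[-1,9]\times\{-8\} & q_2=\{9\}\times[-8,-6]\\
z_3=[6,8]\times[-4,-2] & p_3=[6,8]\times\{-2\} & q_3=\{8\}\times[-6,-2]
\end{array}
\]
The remaining rectangles are the images of these under the half-turn about the origin:
\[
v=-u,\quad d=-a,\quad b=-c,\quad z_i'=-z_i,\quad p_i'=-p_i,\quad q_i'=-q_i.
\]
The adjacencies can be read off the table. To shorten the check, note that the nine rectangles $z_i,p_i,q_i$ lie in the region $x\ge-3$, $y\le-2$. They therefore miss $u$, $v$, $d$, and all primed rectangles. Of the nine, only $q_1$ reaches $b=[-6,1]\times[-5,10]$.

\section{Representations for General Planar Graphs}
\label{sec:general}

Let $G$ be a planar graph of maximum degree at most four. Form $G^\sharp$ by replacing each edge $uv$ with its own rod with ends $u$ and $v$. The graph $G^\sharp$ is planar and $K_4$-free, and its maximum degree is at most 11. We show that it has a representation exactly when $G$ has a rectilinear drawing. The four corners of a rectangle will play the role of the four directions at a vertex.

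\subsection{From Representations to Drawings}

\begin{lemma}
\label{lem:sound}
If $G^\sharp$ has a representation, then $G$ has a rectilinear drawing.
\end{lemma}
\begin{proof}
Components can be drawn separately, so assume that $G$ is connected and has an edge. Take a generic representation of $G^\sharp$. The rectangles of the vertices of $G$ are pairwise disjoint. Place each vertex at the center of its rectangle.

Consider an edge $uv$, and use the axes supplied by Lemma~\ref{lem:rod} for its rod. Choose a point $o\in b\cap c$. Draw the edge as the following polygonal curve.
\begin{enumerate}
\item Leave the center of $u$ by a short segment in direction $(1,1)$, and continue straight to the upper right corner of $u$.
\item Go straight to $o$, and then straight to the lower left corner of $v$.
\item Continue to a point near the center of $v$, and reach that center by a short segment in direction $(1,1)$.
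\end{enumerate}
Every segment has a positive $x$-component, and the first and last segments have the same direction. The curve is therefore simple, and its signed turning angles sum to zero. This conclusion does not depend on the choice of axes. Nor does the fact that the end segments are diagonal.

The drawing is planar. The middle part of the curve lies in $b\cup c$, so it misses the middle parts of all other edges and the rectangles of all other vertices of $G$. By the third assertion of Lemma~\ref{lem:rod}, it meets $u$ and $v$ only at the two corners. Different edges at a vertex use different corners, since these corners lie in disjoint rectangles. Their end parts therefore lie in different open quadrants around the center.

At each vertex the edges leave in distinct diagonal directions, so every angle there is a positive multiple of $\pi/2$. Regard the bends as vertices and apply~\eqref{eq:face}. The bends along either side of an edge contribute zero in total. Hence the angles at the vertices of $G$ satisfy~\eqref{eq:face} by themselves, and Theorem~\ref{thm:tam} gives a rectilinear drawing.
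\end{proof}

\subsection{From Drawings to Representations}

We cannot simply rotate a drawing by $45^\circ$ and put a rod on each edge, because the bounding box of a long diagonal edge may contain other parts of the drawing. We first make room.

A \emph{window system} for $G$ consists of pairwise disjoint rectangles $R_u$, one for each vertex, and pairwise disjoint rectangles $Q_e$, one for each edge, with the following properties for each edge $e=uv$.
\begin{enumerate}
\item The \emph{window} $Q_e$ meets $R_u$ and $R_v$ but no other $R_w$. It contains exactly one corner of each of these two.
\item The rectangles $Q_e\cap R_u$ and $Q_e\cap R_v$ are non-degenerate, contain opposite corners of $Q_e$, and are both $x$-separated and $y$-separated.
\end{enumerate}

\begin{lemma}
\label{lem:window}
For every rectilinear drawing of $G$ there is a window system in which the clockwise order of the windows around each $R_u$ is that of the edges around $u$.
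\end{lemma}
\begin{proof}
Rotate the drawing by $45^\circ$, and let $x_u$ be the abscissa of $u$. Split each vertex $u$ into a point $u^+$ slightly above it and a point $u^-$ slightly below it. Attach the edges that leave $u$ upward to $u^+$ and the others to $u^-$. For small displacements the drawing remains planar, and nothing passes between $u^-$ and $u^+$ on the line $x=x_u$.

Each new point has at most one edge to its left and at most one to its right. The components are thus disjoint curves of the kind in Lemma~\ref{lem:stack}. Give them heights as in that lemma, using multiples of 10. Write $h(u^\pm)$ for the height of the curve through $u^\pm$, so that $h(u^-)<h(u^+)$. By an increasing change of the $x$-coordinate, also make each $x_u$ a multiple of 10. Define
\[
R_u=[x_u-2,\,x_u+2]\times[h(u^-)+1,\,h(u^+)-1].
\]
An edge $e$ that rises from $u$ to $v$ has $h(u^+)=h(v^-)$. Call this value $\eta$, and define
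\[
Q_e=[\min(x_u,x_v)+1,\,\max(x_u,x_v)-1]\times[\eta-2,\,\eta+2].
\]
This window meets $R_u$ and $R_v$ as required. It does so at the corners corresponding to the directions of $e$ in the rotated drawing, so the clockwise orders are preserved.

It remains to check disjointness. Vertex rectangles with different abscissas are $x$-separated. Those with the same abscissa are $y$-separated, because the heights respect the order along that vertical line. Windows on different curves are $y$-separated, and windows on the same curve are $x$-separated.

Finally, suppose that $Q_e$ meets $R_w$. Then $x_w$ lies in the closed interval between $x_u$ and $x_v$, and $h(w^-)\le\eta\le h(w^+)$. So the edge $e$ meets the line $x=x_w$, neither below $w^-$ nor above $w^+$. It therefore contains $w^-$ or $w^+$, which means that $w$ is an end of $e$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If $G$ has a rectilinear drawing, then $G^\sharp$ has a representation.
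\end{lemma}
\begin{proof}
Take a window system, and represent each vertex $u$ of $G$ by $R_u$. For each edge $e=uv$, choose monotone homeomorphisms of the two coordinates that map the square of the model onto $Q_e$ and map the two ends of the model onto $Q_e\cap R_u$ and $Q_e\cap R_v$. Use the images of the other 22 rectangles for the rod of $e$. They lie in $Q_e$, so they have exactly the required intersections.
\end{proof}

In this proof we may exchange the axes of the model before mapping it. Each rod can therefore be placed with either handedness, independently of the others.

\subsection{NP-Hardness}

\begin{theorem}
\label{thm:main}
Deciding whether a planar graph has boxicity at most two is NP-complete, even for $K_4$-free graphs of maximum degree 11.
\end{theorem}
\begin{proof}
The problem is in NP. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the map $G\mapsto G^\sharp$ is a linear-time reduction from the problem of Theorem~\ref{thm:gt}.
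\end{proof}

\begin{corollary}
\label{cor:tw}
Deciding whether a planar graph of maximum degree 11 has boxicity at most two is W[1]-hard when parameterized by the treewidth $k$. Under the Exponential Time Hypothesis it cannot be solved in time $n^{o(k)}$.
\end{corollary}
\begin{proof}
Take a tree decomposition of $G$. For each edge $uv$, attach a bag holding the 24 vertices of its rod to a bag containing $u$ and $v$. This shows that the treewidth of $G^\sharp$ is at most the maximum of 23 and the treewidth of $G$. Now apply Theorem~\ref{thm:gt}.
\end{proof}

\section{Representations for Highly Connected Graphs}
\label{sec:conn}

Rectilinear planarity is hard because parts of a graph can be flipped, and a 3-connected graph allows no flips. A representation, however, need not follow the embedding of its graph. A connection drawn inside a rectangle can remain in place while the pieces attached to that rectangle are flipped. We use this to raise the connectivity.

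\subsection{Frames}

An \emph{HV-graph} is a planar graph with edges labeled H or V. An \emph{HV-drawing} is a rectilinear drawing in which the H-edges are horizontal and the V-edges are vertical.

\begin{theorem}[\cite{DLP}]
\label{thm:hv}
Deciding whether a connected HV-graph of maximum degree three has an HV-drawing is NP-complete.
\end{theorem}

Let $\Gamma$ be such a graph, and fix any plane embedding of it. Assume that no vertex has three edges with the same label, since otherwise there is no HV-drawing. Give each vertex four \emph{ports}: north, east, south, and west, in clockwise order. Assign its edges to distinct ports, with H-edges east or west and V-edges north or south, so that the clockwise order agrees with the embedding. This is possible because degrees are at most three.

The \emph{frame} of $\Gamma$ is the following plane graph $F$.
\begin{itemize}
\item Replace each vertex by a $3\times3$ grid graph whose four sides correspond to its ports.
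\item For each edge that is not a bridge, join the midpoints of the two relevant sides by one edge, called \emph{thin}.
\item For each bridge, join the two relevant sides by three disjoint edges, in the way that keeps the embedding plane.
\end{itemize}
The maximum degree of $F$ is four, and each vertex is incident to at most one thin edge. Moreover, $F$ is 2-connected. Deleting a vertex leaves its grid connected and destroys the connection for at most one edge of $\Gamma$, which is not a bridge.

Call a rectilinear drawing of $F$ \emph{coherent} if its vertices can be given signs with two properties. First, the clockwise order at each positive vertex is as in the embedding of $F$, and at each negative vertex it is reversed. Second, the ends of every edge that is not thin have the same sign.

\begin{lemma}
\label{lem:frame}
If $F$ has a rectilinear drawing, then $\Gamma$ has an HV-drawing. If $\Gamma$ has an HV-drawing, then $F$ has a coherent rectilinear drawing.
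\end{lemma}
\begin{proof}
In a rectilinear drawing, every 4-cycle is a rectangle. Thus the midpoints of adjacent sides of a grid lie in perpendicular directions from its center, and the midpoints of opposite sides lie in opposite directions. The three grid edges at a midpoint leave only the direction away from the center free. The centers, joined through the midpoints, therefore form a rectilinear drawing of $\Gamma$. Two edges at a vertex are parallel exactly when they have the same label. Since $\Gamma$ is connected, this drawing or its rotation by $90^\circ$ is an HV-drawing.

Conversely, take an HV-drawing of $\Gamma$. For each vertex $w$, choose a symmetry $\sigma_w$ of the square that preserves the horizontal axis and sends each used port to the direction of its edge. Call $w$ positive if $\sigma_w$ preserves orientation and negative otherwise.

Suppose that the ends of a bridge $e$ have different signs, and let $K$ be a component of $\Gamma-e$. In the embedding given by the drawing, replace $K$, with its angles, by its mirror image in the line through $e$. Each face of the resulting embedding has the same multiset of angles as the corresponding old face. By Theorem~\ref{thm:tam}, these angles are realized by a rectilinear drawing. After a rotation, the edges outside $K$ have their old directions and those in $K$ have the mirrored directions, so this is again an HV-drawing. Composing $\sigma_w$ with the reflection for each $w\in K$ changes all signs in $K$. This repairs $e$ and affects no other bridge. We may thus assume that the ends of every bridge have equal signs.

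Now replace each vertex $w$ by a small copy of its grid, positioned by $\sigma_w$, and give all vertices of the grid the sign of $w$. Draw each thin edge along the original edge. Since the signs agree across a bridge, its three edges can be drawn as parallel segments. The resulting drawing is coherent.
\end{proof}

\subsection{Three-Connected Graphs}

Embed $F^\sharp$ by substituting a plane rod for each edge of $F$. At each vertex $u$ of $F$, list the incident edges clockwise as $e_1,\dots,e_r$, with the thin edge last if there is one. Here $2\le r\le4$. The neighbors of $u$ in $F^\sharp$ are then, in clockwise order,
\[
s_1,t_1,\;s_2,t_2,\;\dots,\;s_r,t_r,
\]
where $s_i$ and $t_i$ are the terminals at $u$ of the rod of $e_i$.

For $1\le i<r$, add a \emph{link}: a path from $t_i$ to $s_{i+1}$ with $\ell$ new inner vertices, each also joined to $u$. Here $\ell\ge2$ is an absolute constant, chosen in the proof of Lemma~\ref{lem:links}. Call the resulting graph $H$. Each link can be drawn close to the edges $ut_i$ and $us_{i+1}$, so $H$ is planar. It has bounded degree, has no $K_4$, and contains $F^\sharp$ as an induced subgraph.

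\begin{lemma}
\label{lem:3conn}
The graph $H$ is 3-connected.
\end{lemma}
\begin{proof}
First omit all the vertices $p_i,q_i,z_i$ and their primed copies. The remaining graph is partitioned into \emph{fans}, one for each vertex $u$ of $F$. The fan of $u$ consists of $u$ and a path $P_u$ through all its terminals and links, from $s_1$ to $t_r$. Every vertex of $P_u$ is adjacent to $u$, so the fan is 2-connected. For each edge of $F$, the edges $ac$, $bc$, and $bd$ of its rod join the two corresponding fans. Every terminal thus has a neighbor in another fan. Delete any two vertices.

Suppose that they lie in different fans. Each fan stays connected. The connection for an edge of $F$ is lost only if the deleted vertices are $b$ and $c$ of its rod. This happens for at most one edge, and $F$ has no bridge. So the graph stays connected.

Suppose instead that both lie in the fan of $u$. The other fans are connected to one another because $F-u$ is connected. If $u$ survives, the rest of its fan is connected and contains a terminal. If $u$ is deleted, each remaining piece of $P_u$ contains $s_1$ or $t_r$. In both cases every piece has a neighbor in another fan.

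Now restore the triangles $p_iq_iz_i$ of each rod in the order $i=1,2,3$, and likewise their primed copies. The $i$th triangle is joined to the existing graph by three disjoint edges: $p_1c,z_1a,q_1b$ for $i=1$; $q_2a,z_2c,p_2z_1$ for $i=2$; and $p_3c,z_3a,q_3z_2$ for $i=3$. Such an addition preserves 3-connectivity, since one of the three edges survives the deletion of any two vertices.
\end{proof}

\begin{lemma}
\label{lem:links}
If $F$ has a coherent rectilinear drawing, then $H$ has a representation.
\end{lemma}
\begin{proof}
Represent $F^\sharp$ as in Lemma~\ref{lem:complete}, using the window system that Lemma~\ref{lem:window} gives for the coherent drawing. We still have to choose the handedness of each rod.

In the model, $a$ and $b$ together cover a small rectangle at the corner of $u$. The boundary of this rectangle inside $u$ has a part that belongs only to $b$ and a part that belongs only to $a$. Call these the \emph{exposed parts}. Going clockwise around $u$, the exposed part of $b$ precedes that of $a$. Going clockwise around $v$, the exposed part of $c$ precedes that of $d$. The other handedness reverses both orders. In the embedding of $F^\sharp$, the terminals of each rod likewise appear either in these two orders or in both reversed orders.

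The ends of an edge that is not thin have the same sign. We can therefore place its rod so that, at both ends, the order of the exposed parts agrees with the embedding if that sign is positive and is reversed if it is negative. Place the rods of thin edges arbitrarily.

Fix a vertex $u$ of $F$, and let $D$ be the interior of $R_u$ minus the terminals. This region is an open disk, and it meets no rectangle other than $R_u$. The exposed parts appear on its boundary in the cyclic order $s_1,t_1,\dots,s_r,t_r$ or its reverse, except that $s_r$ and $t_r$ may be exchanged if $e_r$ is thin. No link ends at $t_r$, so in either case no two of the pairs $\{t_i,s_{i+1}\}$ interleave. We can thus join the exposed parts of these pairs by disjoint simple arcs through $D$, each made of horizontal and vertical segments.

Up to monotone changes of the coordinates, there are only finitely many configurations of $R_u$ and its terminals. Hence some absolute constant $\ell\ge2$ bounds the number of segments needed in an arc. Subdivide each arc into exactly $\ell$ segments, and let these represent the inner vertices of its link. Each segment meets $R_u$ and its two neighbors on the link, and nothing else.
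\end{proof}

\begin{theorem}
\label{thm:three}
Deciding whether a 3-connected planar graph has boxicity at most two is NP-complete, even for $K_4$-free graphs of bounded degree.
\end{theorem}
\begin{proof}
We reduce from the problem of Theorem~\ref{thm:hv}. Instances with three equally labeled edges at a vertex are mapped to the octahedron. Otherwise we construct $H$, which takes polynomial time and is 3-connected by Lemma~\ref{lem:3conn}.

If $\Gamma$ has an HV-drawing, then $H$ has a representation by Lemmas~\ref{lem:frame} and~\ref{lem:links}. If $H$ has a representation, then so does its induced subgraph $F^\sharp$. By Lemma~\ref{lem:sound}, $F$ has a rectilinear drawing, and by Lemma~\ref{lem:frame}, $\Gamma$ has an HV-drawing.
\end{proof}

\subsection{Four-Connected Graphs}

At connectivity four the difficulty disappears, because the outer face is the only triangle that can be filled.

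\begin{theorem}
\label{thm:four}
A 4-connected planar graph on $n$ vertices has boxicity at most two if and only if it has fewer than $3n-6$ edges.
\end{theorem}
\begin{proof}
If there are fewer than $3n-6$ edges, choose an embedding whose outer face is not a triangle. A filled triangle would have vertices both inside and outside it, contradicting 4-connectivity. So no triangle is filled, and the graph is a contact graph of rectangles~\cite{BGPV,Tho}. The contacts can be chosen so that non-adjacent rectangles are disjoint, which gives a representation.

If there are $3n-6$ edges, the graph is a triangulation with no separating triangle. The neighbors of each vertex then induce a cycle of length at least four. Suppose that there is a representation, and choose $v$ with $\rt(v)$ minimum. Every neighbor $w$ of $v$ has $\rt(v)\in X(w)$. The intervals $Y(w)$ alone must therefore represent this induced cycle, which is impossible.
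\end{proof}

\section{Conclusion}
\label{sec:conc}

We have shown that recognizing planar intersection graphs of rectangles is NP-complete, in contrast to the linear-time recognition of contact graphs. Thomassen's bound determines the boxicity of a planar graph to within a factor of $3/2$. By Theorem~\ref{thm:main}, no polynomial-time algorithm achieves a smaller factor unless $\mathrm{P}=\mathrm{NP}$.

Several questions remain. Can the problem be solved in time $n^{O(k)}$ on planar graphs of treewidth $k$, matching Corollary~\ref{cor:tw}? Is it fixed-parameter tractable in the number of separating triangles? Finally, our rods have vertices of degree 11, and we have not tried to lower this number. What is the smallest maximum degree for which the problem is hard?

\appendix
\section{Proofs of Lemmas}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:c4}]
Each pair is separated in some coordinate. Suppose that both are $x$-separated. By the symmetry of the cycle, assume that $p$ is right of $r$ and $q$ is right of $s$. Since $p$ meets $s$ and $q$ meets $r$,
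\[
\rt(r)<\lf(p)\le\rt(s)<\lf(q)\le\rt(r),
\]
a contradiction. The same argument shows that they are not both $y$-separated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
Write $A\prec B$ if curve $A$ passes below curve $B$ on some vertical line. By continuity and disjointness, $A$ is then below $B$ throughout their common domain, so $\prec$ has no cycle of length two.

Suppose that it has a cycle, and take a shortest one. Let $B$ be a curve of this cycle whose domain has the smallest right endpoint $\xi$, and let $A\prec B\prec C$ be consecutive on the cycle. The domains of $A$ and $C$ meet that of $B$ and do not end before $\xi$, so both contain $\xi$. On the line $x=\xi$, curve $A$ is below $B$ and $B$ is below $C$. Hence $A\prec C$, which gives a shorter cycle. So $\prec$ is acyclic, and any linear extension supplies the heights.
\end{proof}

\end{document}
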